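\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathfrak d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\smallskip\noindent{\bf step #1} #2.}

\begin{document}

\title[Anisotropic type I blow up in all dimensions]{Anisotropic type I blow up in all dimensions, without spectral assumptions}
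\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\pa_tu=\Delta u+|u|^{p-1}u$ on $\R^{n+k}$ and a positive decaying self similar profile $\Phi$ on $\R^n$. For $n=3$, $k=1$ and a radial nonresonant $\Phi$, Merle, Rapha\"el and Szeftel constructed finite energy solutions which blow up like $\Phi$ inside a transversal layer of logarithmic width. We show that in all dimensions, every profile, radial or not, resonant or not, describes a single point blow up from smooth compactly supported data. This blow up is stable up to finite codimension in $L^\infty$, without symmetry, and we compute its final profile. The layer may have a different speed in each transversal direction. Power speeds are always available. The logarithmic speed, with a nearly optimal error, is available exactly when an explicit solvability condition holds. We verify this condition for all radial profiles when $n\le4+\frac4{p-1}$, and for all but finitely many radial profiles throughout the range between the Sobolev and Joseph--Lundgren exponents.
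\end{abstract}

\maketitle

\section{Introduction}

\subsection{Type I blow up}
Let $p>1$ and $\alpha=\frac1{p-1}$. The equation
\begin{equation}\label{nlh}
\pa_tu=\Delta u+f(u),\qquad f(u)=|u|^{p-1}u,
\end{equation}
is locally well posed in $L^\infty$. A blow up at time $T$ is of type I if $(T-t)^\alpha\|u(t)\|_{L^\infty}$ stays bounded. We call \emph{profile on $\R^n$} a classical solution of
\begin{equation}\label{profile}
\Delta\Phi-\tfrac12\Lambda\Phi+\Phi^p=0,\qquad \Phi>0,\qquad \lim_{|y|\to\infty}\Phi(y)=0,
\end{equation}
where $\Lambda=2\alpha+y\cdot\nabla$. We allow $n=0$, in which case $\Phi$ is the constant $\alpha^\alpha$. If
$$\cU(\theta,y)=\theta^{-\alpha}\Phi(y/\sqrt\theta),$$
then $\cU(T-t,\cdot)$ is a type I solution of \eqref{nlh} on $\R^n$.

\smallskip\noindent\emph{The constant profile.} The possible asymptotics near $\alpha^\alpha$ were classified in \cite{HV,FL,V}. The deviation is either quadratic, with a logarithmic law, or flat, with a power law. Solutions of the first kind, and flat solutions in one dimension, were constructed in \cite{BK,MZ}. Merle and Zaag \cite{MZ2} constructed a cross shaped flat pattern in the plane, and indicated extensions to other homogeneous forms.

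\smallskip\noindent\emph{Nonconstant profiles.} For $n\ge3$ let $p_S=\frac{n+2}{n-2}$, and let $p_{JL}=1+\frac4{n-4-2\sqrt{n-1}}$ if $n\ge11$, $p_{JL}=\infty$ otherwise. For $p_S<p<p_{JL}$ there are infinitely many radial profiles \cite{Tr,Le,BQ,CRS}, and their values $\Phi(0)$ have no finite accumulation point \cite[Theorem 1.1 and Section 3.3]{PQ}. Their finite codimensional stability in $\R^3$ is studied in \cite{CRS}.

\subsection{Lower dimensional profiles}
The function $\cU(T-t,x')$ also solves \eqref{nlh} for $x=(x',x'')\in\R^n\times\R^k$, but it is singular on a whole $k$-plane. The question is whether it can describe a point singularity of a localized solution.

Merle, Rapha\"el and Szeftel \cite{MRS} proved that it can when $n=3$, $k=1$, $p>5$, in the class of functions radial in $x'$ and even in $x''$. They assume that, on radial functions, the operator
$$\cL=-\Delta+\tfrac12\Lambda-f'(\Phi)$$
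has no eigenvalue in $\{0,-2,-3,\dots\}$. In their comments they ask about general $(n,k)$ with $p_S<p<p_{JL}$, and they anticipate other speeds for the layer. An anisotropic type II blow up is constructed in \cite{CMR}. For mean curvature flow, products of closed or asymptotically conical shrinkers with $\R^k$ were recently realized as tangent flows of closed flows \cite{CLSZ}. For \eqref{nlh} with a nonconstant $\Phi$, we know of no result beyond \cite{MRS}.

\subsection{The reconnection problem}
Fix $k\ge1$ and $0\le k_0\le k$, and write $x''=(x^\sharp,x^\flat)\in\R^{k_0}\times\R^{k-k_0}$. Let $\omega_i=\frac12$ for $i\le k_0$. For $i>k_0$ let $\omega_i=1/m_i$, where $m_i\ge4$ is an even integer. Let $P(x^\flat)$ be a linear combination of monomials $(x'')^\beta$ with $\beta\cdot\omega=1$, such that $P(x^\flat)>0$ for $x^\flat\ne0$. An example is $P=\sum_{i>k_0}(x''_i)^{m_i}$; if $k_0=k$ then $P=0$. We localize $\cU$ by replacing $T-t$ with
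\begin{equation}\label{vartheta}
\vartheta(t,x'')=T-t+\frac{|x^\sharp|^2}{c\,|\log(T-t)|}+P(x^\flat).
\end{equation}
The operator $\cL$ is self adjoint with compact resolvent on $L^2_\rho$, where $\rho=e^{-|y|^2/4}$. Let $(\psi_j)$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_j$. One always has $\cL\Lambda\Phi=-\Lambda\Phi$. When $k_0\ge1$, the constant $c$ is determined by the condition
\begin{equation}\tag{H}\label{H}
\text{there is $c>0$ such that}\quad 2\Lambda^2\Phi+(4-c)\Lambda\Phi\ \perp\ \ker(\cL+1).
\end{equation}
Pairing with $\Lambda\Phi$ and integrating by parts shows that $c$ must equal
\begin{equation}\label{cPhi}
c(\Phi)=4+4\alpha-n+\frac{\||y|\Lambda\Phi\|_\rho^2}{2\|\Lambda\Phi\|_\rho^2}.
\end{equation}
For $n=3$ this is the constant $c_1$ of \cite{MRS}. Finally we set
$$I=\{(j,\beta):\ \beta\in\N^k,\ \lambda_j+\beta\cdot\omega\le0\},\qquad N=\#I-\tfrac12k_0(k_0+1).$$

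\subsection{Main results}

\begin{theorem}[Existence and finite codimensional stability]\label{main}
Let $p>1$, $n\ge0$, let $\Phi$ be any profile on $\R^n$, and let $k,k_0,P$ be as above. If $k_0\ge1$, assume \eqref{H} and let $c=c(\Phi)$. Let $0<\e<\frac18$. For every small $T>0$ there are a function $0\le u_*\in C_c^\infty(\R^{n+k})$, a space $E\subset C_c^\infty(\R^{n+k})$ with $\dim E\le N$, and a Lipschitz map $\mathsf a$ from a neighborhood of $0$ in $L^\infty(\R^{n+k})$ to $E$, with $\mathsf a(0)=0$, such that the solution of \eqref{nlh} with initial data
$$u(0)=u_*+\phi+\mathsf a(\phi)$$
has the following properties.
\begin{enumerate}
\item[(i)] It blows up at time $T$, and for some $\nu>0$,
\begin{equation}\label{mainest}
(T-t)^\alpha\sup_{x\in\R^{n+k}}\big|u(t,x)-\cU(\vartheta(t,x''),x')\big|\lesssim
\begin{cases}|\log(T-t)|^{-1+\e}&\text{if }k_0\ge1,\\ (T-t)^\nu&\text{if }k_0=0.\end{cases}
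\end{equation}
\item[(ii)] The origin is the only blow up point. The limit $u(T,x)$ exists for $x\neq0$, and
\begin{equation}\label{final}
u(T,x)=(1+o(1))\ \cU\Big(\frac{|x^\sharp|^2}{2c\,|\log|x^\sharp||}+P(x^\flat),\,x'\Big)\qquad\text{as }x\to0.
\end{equation}
\end{enumerate}
\end{theorem}

Restricting $\phi$ to a closed complement of $E$ gives a Lipschitz manifold of codimension at most $N$ in $L^\infty$. Since $u_*$ and the elements of $E$ are test functions, the same holds in the finite energy space $H^1\cap L^\infty$. Nothing is assumed on $\Phi$ when $k_0=0$. When $k_0\ge1$, the one assumption cannot be removed.

\begin{theorem}[The logarithmic law]\label{thmH}
Let $\Phi$ be a profile on $\R^n$.
\begin{enumerate}
\item[(i)] Let $k_0\ge1$, and define $\vartheta$ with an arbitrary $c>0$. There is $\e_0>0$ such that, if some solution satisfies \eqref{mainest} with $0<\e\le\e_0$, then \eqref{H} holds with this $c$.
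\item[(ii)] If $\Phi$ is radial, then \eqref{H} is equivalent to $c(\Phi)>0$. This holds whenever $n\le4+\frac4{p-1}$.
\item[(iii)] If $n\ge3$ and $p_S<p<p_{JL}$, then \eqref{H} holds for all radial profiles with $\Phi(0)$ large enough.
\end{enumerate}
\end{theorem}

Together with the results of \cite{PQ} recalled above, this answers the question on dimensions raised in \cite{MRS}.

\begin{corollary}\label{cor}
Let $n\ge3$, $p_S(n)<p<p_{JL}(n)$ and $k\ge1$. Each of the infinitely many radial profiles on $\R^n$ describes a single point blow up on $\R^{n+k}$ from nonnegative $C_c^\infty$ data, with any prescribed power speeds $(m_i)$. For all of them if $n\le4$, and for all but finitely many in general, any number of these speeds can be replaced by the logarithmic one.
\end{corollary}

\noindent\emph{Comments on the results}

\smallskip\noindent\emph{1. Relation with \cite{MRS}.} For $n=3$, $k=k_0=1$ and $\Phi$ radial, \eqref{H} is automatic. Then \eqref{mainest} is the asymptotic of \cite[Theorem 1.1]{MRS}, with $b(t)=1/(c|\log(T-t)|)$, now without the spectral assumption and without symmetry. The construction can also be run in the symmetry class of \cite{MRS}, since every step commutes with the symmetries. The codimension is then at most one more than the number of unstable modes in \cite{MRS}, because we prescribe $T$. Our manifold is Lipschitz, as in the proof given in \cite{MRS}.

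\smallskip\noindent\emph{2. Resonances.} An eigenvalue $-l$ of $\cL$, with $l\in\N$, creates neutral modes. For $l\ge2$ they could change the reconnecting profile at leading order, and for $l=0$ they could change $c$. Neither happens. The first correction to the profile has a closed form which only requires inverting $\cL+1$ (Lemma \ref{corrector}). Moreover the neutral modes obey a triangular system, in which $\ker\cL$ is not forced at leading order (Lemma \ref{triang}).

\smallskip\noindent\emph{3. Several speeds.} The layer has width $\sqrt{(T-t)|\log(T-t)|}$ in the directions $x^\sharp$, and width $(T-t)^{1/m_i}$ in the other transversal directions. We have not found the mixed case $0<k_0<k$ in the literature, even for the constant profile $n=0$.

\smallskip\noindent\emph{4. What is left open.} We do not know whether $c(\Phi)>0$ for \emph{every} radial profile when $n>4+\frac4{p-1}$. We do not claim that $N$ is optimal, nor that \eqref{vartheta} exhausts the possible behaviors near $\Phi$.

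\smallskip\noindent\emph{5. Method.} The reconnecting profile and the constant \eqref{cPhi} come from \cite{MRS}, after \cite{BK,MZ}. Instead of a high order expansion, we work at the scale of the layer and treat the transversal diffusion as a vanishing perturbation, as in \cite{HNW,LWZ} for the constant profile. A related explicit diagonalization appears in \cite{CGM} for Burgers' equation. This approach needs many transversal derivatives, which neither $f$ nor the data have. We therefore split the solution into two parts, in the spirit of inner--outer gluing \cite{CDM}, and couple them by a localized damping, in the spirit of \cite{GMM}.

\subsection*{Notations}
We use the self similar variables
$$s=-\log(T-t),\qquad Y=(y,z)=e^{s/2}(x',x''),\qquad u(t,x)=e^{\alpha s}W(s,Y),$$
and the layer variables $Z=(Z^\sharp,Z^\flat)$ given by
$$Z_i=\sqrt{b_i(s)}\,z_i,\qquad b_i(s)=1/s\ \ (i\le k_0),\qquad b_i(s)=e^{-(1-2\omega_i)s}\ \ (i>k_0).$$
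A function of $(s,Y)$ is identified with the corresponding function of $(s,y,Z)$. We set $A_y=-\Delta_y+\frac12y\cdot\nabla_y$, and define $A_z$, $A_Y$ in the same way. The norm and scalar product of $L^2_\rho$ are $\|\cdot\|_\rho$ and $(\cdot,\cdot)$. We write $\la y\ra=\sqrt{1+|y|^2}$, $\omega_*=\min\omega_i$, and $\Phi_j=\pa_\theta^j\cU(1,\cdot)$. Thus $\Phi_1=-\frac12\Lambda\Phi$ and $\Phi_2=-(\frac12\Lambda+1)\Phi_1$, and \eqref{H} reads
\begin{equation}\label{H2}
c\,\Phi_1+4\Phi_2\perp\ker(\cL+1).
\end{equation}
The initial time $s_0=-\log T$ is chosen last, and large. Constants do not depend on $s_0$, except for the Lipschitz constant of $\mathsf a$ and the size of its domain.

\section{The profile in the layer}

\subsection{The reconnecting profile}
Let $\cS$ be the set of smooth functions on $\R^n$ such that $|\pa^\beta\psi|\lesssim_{\beta,\delta}\la y\ra^{-2\alpha-|\beta|+\delta}$ for all $\beta$ and all $\delta>0$. The following lemma is proved in Appendix \ref{app}.

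\begin{lemma}[Decay]\label{decay}
{\rm(i)} $\cU$ extends smoothly to $\{\theta\ge0\}\setminus\{(0,0)\}$, and
$$\cU\asymp(\theta+|y|^2)^{-\alpha},\qquad|\pa_\theta^j\pa_y^\beta\cU|\lesssim(\theta+|y|^2)^{-\alpha-j-|\beta|/2}.$$
{\rm(ii)} If $\mu\ge0$, $\psi\in H^1_\rho$ and $(\cL+\mu)\psi\in\cS$, then $\psi\in\cS$.
\end{lemma}

In self similar variables, \eqref{nlh} becomes $(\pa_s+A_Y+\alpha)W=f(W)$. In layer variables it becomes
\begin{equation}\label{layer}
(\pa_s+\cE+A_y+\alpha-\cV(s))W=f(W),
\end{equation}
where
$$\cE=\sum_i\omega_iZ_i\pa_{Z_i},\qquad\cV(s)=\frac1s\cV_0+\sum_{i>k_0}b_i(s)\pa_{Z_i}^2,\qquad\cV_0=\Delta_{Z^\sharp}+\tfrac12Z^\sharp\cdot\nabla_{Z^\sharp}.$$
Note that $b_i\le e^{-s/2}$ for $i>k_0$. From now on we set
$$Q=|Z^\sharp|^2/c,\qquad\theta=1+Q+P(Z^\flat),\qquad G=\cU(\theta,y),\qquad\dd=\theta+|y|^2,$$
with $Q=0$ if $k_0=0$. Then $e^{\alpha s}G=\cU(\vartheta,x')$. Since $\cE\theta=\theta-1$, $-\pa_\theta\cU=\Delta\cU+\cU^p$ and $\frac12\Lambda\cU=-\theta\pa_\theta\cU$, we have
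\begin{equation}\label{Geq}
(\cE+A_y+\alpha)G=G^p.
\end{equation}
By homogeneity $|Z^\beta|\lesssim\theta^{\beta\cdot\omega}$. Hence all derivatives of $\theta$ and of $Z_i\pa_{Z_i}\theta$ are $O(\theta)$, and Lemma \ref{decay} gives $G\asymp\dd^{-\alpha}$ and $|\pa_Z^\beta G|\lesssim G$.

The linearization of \eqref{Geq} is
$$\cM=\cE+A_y+\alpha-f'(G).$$
For $0<\delta<\alpha$ let $w=\dd^{\delta-\alpha}$. We have $(\cE+\frac12y\cdot\nabla_y)\dd=\dd-1$, so there is $C_0$, independent of $\delta$, such that
\begin{equation}\label{weight}
f'(G)\le C_0/\dd,\qquad\cM w\ge(\delta-C_0/\dd)\,w,\qquad|\cV w|\lesssim w/s.
\end{equation}
Let $\nu_0>0$ be the smallest positive value of $\lambda_j+\beta\cdot\omega$. We fix an integer $K$ with $K\omega_*\ge C_0+3$, and then
\begin{equation}\label{constants}
J=K+2,\qquad\delta=\min\Big(\frac\alpha2,\frac{\omega_*}5,\frac1{J+3}\Big),\qquad\nu=\min\Big(\frac{\nu_0}2,\frac\delta4,\frac\delta\alpha\Big).
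\end{equation}
Let $X$ be the Banach space of functions $v(y,Z)$ such that $\pa_Z^\beta v$ is continuous for $|\beta|\le J$ and $\|v\|:=\|v\|_J<\infty$, where
$$\|v\|_m=\max_{|\beta|\le m}\|w^{-1}\pa_Z^\beta v\|_{L^\infty}.$$

\subsection{Eigenfunctions of the linearized operator}
The chain rule gives, for any $\mu\in\R$ and any $h(y,Z)$,
\begin{equation}\label{conj}
\cM\big[\theta^{-\alpha-\mu}h(y/\sqrt\theta,Z)\big]=\theta^{-\alpha-\mu}\big[(\cE-\mu)h+\theta^{-1}(\cL+\mu)h\big](y/\sqrt\theta,Z).
\end{equation}
We write $\psi^{[\mu]}=\theta^{-\alpha-\mu}\psi(y/\sqrt\theta)$, so that $\pa_\theta^j\cU=\Phi_j^{[j]}$. For $(j,\beta)\in I$ define $e_{j,\beta}=Z^\beta\psi_j^{[-\lambda_j]}$ and
$$\pi_jv(Z)=\theta^{\alpha-\lambda_j}\int v(\sqrt\theta\,y,Z)\,\psi_j(y)\rho(y)\,dy,\qquad\ell_{j,\beta}(v)=\frac1{\beta!}\pa_Z^\beta\pi_jv(0).$$
The $\ell_{j,\beta}$ and $e_{j,\beta}$ are biorthogonal. By \eqref{conj}, $\pi_j\cM=(\cE+\lambda_j)\pi_j$ and
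\begin{equation}\label{eigen}
\cM e_{j,\beta}=(\lambda_j+\beta\cdot\omega)e_{j,\beta},\qquad\ell_{j,\beta}\circ\cM=(\lambda_j+\beta\cdot\omega)\ell_{j,\beta}.
\end{equation}
Changing variables in $\pi_j$ puts the dilation on $\psi_j\rho$, and we find
\begin{equation}\label{jets}
\beta!\,\ell_{j,\beta}(v)=(\pa_Z^\beta v(\cdot,0),\psi_j)+\sum_{\beta'<\beta}\int\pa_Z^{\beta'}v(y,0)\,k_{j,\beta,\beta'}(y)\,dy
\end{equation}
with Schwartz functions $k_{j,\beta,\beta'}$. Here $\beta'<\beta$ means that $\beta'\le\beta$ componentwise and $\beta'\ne\beta$.

By Lemma \ref{decay}, $\psi_j\in\cS$ when $\lambda_j\le0$. Since $|Z^\beta|\lesssim\theta^{-\lambda_j}$ on $I$, the functions $e_{j,\beta}$, $\pa_{Z_i}^2e_{j,\beta}$ and $Z_i\pa_{Z_i}e_{j,\beta}$ belong to $X$. Since $\lambda_j\ge-C_0$, we have $|\beta|<K$ on $I$. Hence $\Pi v=\sum_I\ell_{j,\beta}(v)e_{j,\beta}$ is a bounded projection on $X$ which commutes with $\cM$, and
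\begin{equation}\label{PiV}
\|\Pi\cV v\|+\|\cV\Pi v\|\lesssim\max_ib_i(s)\,\|v\|\lesssim\|v\|/s.
\end{equation}

\subsection{The first correction}
Let $G_1=0$ if $k_0=0$. In the rest of this section $k_0\ge1$. By \eqref{H2} and Lemma \ref{decay}, there is a unique $\Theta\in\cS$ orthogonal to $\ker(\cL+1)$ such that
$$(\cL+1)\Theta=\Phi_1+\tfrac4c\Phi_2.$$

\begin{lemma}[Explicit corrector]\label{corrector}
The function
$$G_1=Q\,\Theta^{[1]}+\Big(Q\log\theta-\frac{2k_0}c\Big)\Phi_1^{[1]}$$
solves $\cM G_1=\cV_0G$. The functions $G_1$, $\pa_{Z_i}^2G_1$ and $Z_i\pa_{Z_i}G_1$ belong to $X$.
\end{lemma}

\begin{proof}
We have $\cV_0G=(Q+\frac{2k_0}c)\Phi_1^{[1]}+\frac4cQ\Phi_2^{[2]}$. Since $\cE Q=Q$, formula \eqref{conj} with $\mu=1$ gives
$$\cM(Q\Theta^{[1]})=\tfrac Q\theta\Phi_1^{[1]}+\tfrac4cQ\Phi_2^{[2]},\qquad\cM\big[(Q\log\theta-\tfrac{2k_0}c)\Phi_1^{[1]}\big]=\big(Q-\tfrac Q\theta+\tfrac{2k_0}c\big)\Phi_1^{[1]}.$$
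Adding these gives the equation. The bounds follow from $\Theta,\Phi_1\in\cS$ and $\log\theta\lesssim\theta^\delta$.
\end{proof}

If $\cL\psi=\lambda\psi$, then $v=\theta^{\lambda-\alpha}\psi(y/\sqrt\theta)$ solves $-\pa_\theta v=\Delta v+f'(\cU)v$. Differentiating at $\theta=1$ gives
$$(\cL+1-\lambda)(\lambda-\tfrac12\Lambda)\psi=f''(\Phi)\Phi_1\psi.$$
Taking $\psi=\Phi_1$, and then $\psi\in\ker\cL$, we obtain
\begin{equation}\label{magic}
(\cL+2)\Phi_2=f''(\Phi)\Phi_1^2,\qquad(f''(\Phi)\Phi_1\psi,\chi)=0\quad\text{for }\psi\in\ker\cL,\ \chi\in\ker(\cL+1).
\end{equation}
These identities do not use \eqref{H}.

We grade the neutral modes as follows. For $l\ge0$ let $\Pi_l$ be the part of $\Pi$ carried by the indices with $\beta\cdot\omega=-\lambda_j=l$. Only finitely many $\Pi_l$ are nonzero. Let $\Pi_-=\Pi-\sum_l\Pi_l$, and set
$$\cN_2(v,\tilde v)=\tfrac12f''(G)v\tilde v,\qquad\cK=\cV_0+2\cN_2(G_1,\cdot),\qquad F_0=G_1+\cV_0G_1+\cN_2(G_1,G_1).$$
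Let $\cK_l$ be the restriction of $\Pi_l\cK$ to the range of $\Pi_l$.

\begin{lemma}[Structure of the neutral modes]\label{triang}
Let $a_l$ denote arbitrary elements of the range of $\Pi_l$.
\begin{enumerate}
\item[(i)] $\Pi_l\cN_2(a_{l'},a_{l''})=0$ if $l'+l''>l$, and $\Pi_l\cK a_{l'}=0$ if $l'>l$.
\item[(ii)] $\Pi_0F_0=0$.
\item[(iii)] $-1$ is an eigenvalue of $\cK_1$ of multiplicity at least $\frac12k_0(k_0+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step1{Proof of (i)} By \eqref{jets}, $\Pi_l$ annihilates every function $Z^\beta v$ with $v$ smooth and $\beta\cdot\omega>l$. This takes care of the terms involving $\cN_2$. Next, $\nabla_{Z^\sharp}\theta=2Z^\sharp/c$, so
$$\cV_0e_{j,\beta}=(\Delta_{Z^\sharp}Z^\beta)\,\psi_j^{[-\lambda_j]}+Z^\beta v$$
with $v$ smooth. If $-\lambda_j=l'>l$, the first term is annihilated by every $\pi_{j'}$ with $\lambda_{j'}=-l$, since $\psi_j\perp\psi_{j'}$.

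\step2{Proof of (ii)} At $Z=0$ we have
$$F_0=-\tfrac{2k_0}c\Phi_1+\tfrac{2k_0}c\big(\Theta-\tfrac{2k_0}c\Phi_2\big)+\tfrac{2k_0^2}{c^2}f''(\Phi)\Phi_1^2.$$
Let $\psi\in\ker\cL$. Then $(\Phi_1,\psi)=0$, and \eqref{magic} with $\chi=\Phi_1$ gives $2(\Phi_2,\psi)=(f''(\Phi)\Phi_1^2,\psi)=0$. Hence also $(\Theta,\psi)=((\cL+1)\Theta,\psi)=0$.

\step3{Proof of (iii)} Let $S$ be a quadratic form in $Z^\sharp$. Up to terms $S\,Z_iv$ with $v$ smooth, which $\Pi_1$ annihilates,
$$\cK(S\Phi_1^{[1]})=(\Delta S)\Phi_1^{[1]}+S\Big[\Phi_1+\tfrac8c\Phi_2+\tfrac{2k_0}c\big(\Phi_2-f''(\Phi)\Phi_1^2\big)\Big].$$
The first term belongs to the range of $\Pi_-$. By \eqref{H2} and \eqref{magic}, the projection of the bracket on $\ker(\cL+1)$ is $-\Phi_1$. Thus $\cK_1(S\Phi_1^{[1]})=-S\Phi_1^{[1]}$.
\end{proof}

\section{The fixed point argument}

\subsection{Setting}
We first replace $f$ by a nonlinearity which is smooth on $X$. Take $\mathsf n\in C_c^\infty(\R)$ equal to $(1+\xi)^p-1-p\xi-\frac{p(p-1)}2\xi^2$ for $|\xi|\le\frac12$, and set
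$$\cN(v)=\cN_2(v,v)+\cN_3(v),\qquad\cN_3(v)=G^p\mathsf n(v/G),\qquad\tilde f(v)=G^p+f'(G)v+\cN(v).$$
Then $\tilde f(v)=f(G+v)$ wherever $|v|\le G/2$. On the unit ball of $X$,
\begin{equation}\label{NL}
\|\cN_2(v,\tilde v)\|\lesssim\|v\|\|\tilde v\|,\qquad\|\cN_3(v)-\cN_3(\tilde v)\|\lesssim(\|v\|+\|\tilde v\|)^2\|v-\tilde v\|.
\end{equation}
Indeed $|\pa_Z^\beta(v/G)|\lesssim\dd^\delta\|v\|$ for $|\beta|\le J$, and $\mathsf n'(\xi)/\xi^2\in C_c^\infty$. So the Leibniz and chain rules lose at most a factor $\dd^{(J+3)\delta}\le\dd$, while $G^p\dd\lesssim w$.

We look for a solution $W=G+v+r$, where
\begin{align}
(\pa_s+\cM-\cV)v&=\cV G+\cN(v)+g,\label{inner}\\
(\pa_s+A_Y+\alpha+\cD)r&=f(G+v+r)-\tilde f(v),\label{outer}
\end{align}
and $g=\cD r$ for a smoothing operator $\cD$ chosen below. By \eqref{layer} and \eqref{Geq}, $W$ then solves the renormalized equation. The inner part $v$ belongs to $X$. The outer part $r$ is only bounded, but it is very small near $Y=0$. The target rate is
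$$\eta(s)=s^{-1+\e}\ \text{ if }k_0\ge1,\qquad\eta(s)=e^{-\nu s}\ \text{ if }k_0=0.$$

All equations are understood in the mild sense. The evolution generated by $-(\cE+A_y+\alpha-\cV)$ is the heat flow in rescaled variables. It commutes with $\pa_Z^\beta$ up to a scalar factor, and by \eqref{weight} it is bounded on $X$ over bounded time intervals. For $X$-valued functions of $s$, we require the derivatives $\pa_Z^\beta$, $|\beta|\le J$, to be jointly continuous in $(s,y,Z)$. The solutions below are bounded on bounded time intervals and locally in $W^{2,1}_q$ for all $q<\infty$, so the comparison principle applies.

\subsection{Linear bounds in the layer}

\begin{proposition}\label{linear}
Let $s_0$ be large, and let $\varkappa(s)>0$ satisfy $|\varkappa'|\le\nu\varkappa$. Assume that $\Pi g=0$ and $\|g(s)\|\le\varkappa(s)$ for $s\ge s_0$. Then the solution of
\begin{equation}\label{heq}
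\pa_sh+\cM h-(1-\Pi)\cV h=g,\qquad h(s_0)=0,
\end{equation}
satisfies $\Pi h=0$ and $\|h(s)\|\le C\varkappa(s)$, with $C$ independent of $\varkappa$.
\end{proposition}

\begin{proof}
The solution exists in $X$ because $f'(G)$ and $\Pi\cV$ act boundedly on $X$. By \eqref{eigen}, $\Pi h=0$. Fix $s_1>s_0$ and let
$$[h]_m=\sup_{s_0\le s\le s_1}\|h(s)\|_m/\varkappa(s),\qquad\Xi=1+[h]_J/s_0.$$
It suffices to prove $[h]_J\lesssim\Xi$ uniformly in $s_1$. Fix $R$ such that $C_0/\dd\le\delta/4$ when $|y|\ge R$ or $|Z|\ge R$, and let $w_0=w(\cdot,0)$. By \eqref{PiV},
\begin{equation}\label{h1}
(\pa_s+\cM-\cV)h=g_1,\qquad\|g_1\|\lesssim\Xi\varkappa.
\end{equation}
Since $K=J-2$, the function $g_2=g_1+\cV h=(\pa_s+\cM)h$ satisfies
$$|\pa_Z^\beta g_2|\lesssim\Xi\varkappa w_0\qquad\text{for }|Z|\le R,\ |\beta|\le K.$$

\step1{Taylor coefficients} Let $h_\beta=\pa_Z^\beta h|_{Z=0}$ for $|\beta|<K$. We show by induction on $|\beta|$ that $|h_\beta|\lesssim\Xi\varkappa w_0$. We have
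$$(\pa_s+\cL+\beta\cdot\omega)h_\beta=\Big[\pa_Z^\beta g_2+\sum_{\beta'<\beta}\binom\beta{\beta'}\pa_Z^{\beta-\beta'}f'(G)\,h_{\beta'}\Big]_{Z=0}=O(\Xi\varkappa w_0).$$
If $(j,\beta)\in I$, then $\ell_{j,\beta}(h)=0$, and \eqref{jets} gives $|(h_\beta,\psi_j)|\lesssim\Xi\varkappa$. On the span of the other $\psi_j$ we have $\cL+\beta\cdot\omega\ge2\nu$. Hence $\|h_\beta\|_\rho\lesssim\Xi\varkappa$. The local $L^2$--$L^\infty$ parabolic estimate, applied to $h_\beta$ extended by zero for $s<s_0$, gives the claim on $|y|\le R$. On $|y|\ge R$, \eqref{weight} gives $(\pa_s+\cL+\beta\cdot\omega)(\varkappa w_0)\ge\frac\delta2\varkappa w_0$, and the claim follows by comparison.

\step2{The region $|Z|\le R$} Let $\mathsf T$ denote Taylor expansion at $Z=0$ to degree $K-1$, and let $\tilde h=h-\mathsf Th$. Since $\mathsf T$ commutes with $\cE$ and $A_y$, step 1 gives
$$(\pa_s+\cM)\tilde h=(1-\mathsf T)\big(g_2+f'(G)\mathsf Th\big)=O(\Xi\varkappa|Z|^Kw).$$
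Restrict this equation to the characteristic $Z_i(\sigma)=e^{-\omega_i(s-\sigma)}Z_i$, $s_0\le\sigma\le s$, of $\pa_s+\cE$. It becomes a parabolic equation in $(\sigma,y)$. Since $\cM w\ge-C_0w$, comparison gives
$$|\tilde h(s,y,Z)|\lesssim\Xi w\int_{s_0}^se^{(C_0-K\omega_*)(s-\sigma)}\varkappa(\sigma)\,d\sigma\lesssim\Xi\varkappa w.$$
Thus $|h|\lesssim\Xi\varkappa w$ for $|Z|\le R$.

\step3{The region $|Z|\ge R$} There \eqref{weight} gives $(\pa_s+\cM-\cV)(\varkappa w)\ge\frac\delta4\varkappa w$. By \eqref{h1}, step 2 and comparison, $[h]_0\lesssim\Xi$.

\step4{Top order derivatives} For $|\beta|=J$, \eqref{h1} gives
$$\Big(\pa_s+\cM-\cV+\beta\cdot\omega-\frac1{2s}\sum_{i\le k_0}\beta_i\Big)\pa_Z^\beta h=O\big((\Xi+[h]_{J-1})\varkappa w\big).$$
Since $\beta\cdot\omega\ge C_0+3$, the operator on the left applied to $\varkappa w$ is at least $\varkappa w$ everywhere. Hence $[h]_J\lesssim\Xi+[h]_{J-1}$. The values of $w$ are comparable on unit balls in $Z$, so interpolation gives $[h]_{J-1}\le\epsilon[h]_J+C_\epsilon[h]_0$ for every $\epsilon>0$. With step 3, this proves $[h]_J\lesssim\Xi$.
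\end{proof}

\subsection{The inner problem and the neutral modes}
Let $\|g\|_*=\sup_{s\ge s_0}e^s\|g(s)\|$.

\begin{proposition}\label{propinner}
There is a subspace $E_0$ of the range of $\Pi$, with $\dim E_0\le N$, such that the following holds for large $s_0$. For each $g$ with $\|g\|_*\le1$, equation \eqref{inner} has a solution $v=v[g]$ on $[s_0,\infty)$ with
$$\|v(s)\|\lesssim\eta(s),\qquad v(s_0)\in s_0^{-1}G_1+E_0,\qquad\sup_s\|v[g](s)-v[\tilde g](s)\|\lesssim\|g-\tilde g\|_*.$$
\end{proposition}

\begin{proof}
Write $v=G_1/s+q$. By Lemma \ref{corrector}, \eqref{inner} becomes $(\pa_s+\cM-\cV)q=F$, where
$$F=s^{-2}(G_1+\cV_0G_1)+(\cV-s^{-1}\cV_0)(G+G_1/s)+\cN(G_1/s+q)+g.$$
The second term is $O(e^{-s/2})$ in $X$. With $h=(1-\Pi)q$, the equation is equivalent to
\begin{align}
\pa_sh+\cM h-(1-\Pi)\cV h&=(1-\Pi)(F+\cV\Pi q),\label{sys1}\\
(\pa_s+\cM)\Pi q&=\Pi(F+\cV q).\label{sys2}
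\end{align}
We insert a given $q$ in the right hand sides and solve, which defines a map $\mathcal T_g$. Equation \eqref{sys1} is always solved by Proposition \ref{linear}, with $h(s_0)=0$. Below, $o(\cdot)$ refers to $s_0\to\infty$, uniformly in $s\ge s_0$.

\step1{The case $k_0=0$} We use the norm $\sup_se^{\nu s}\|q(s)\|$. On its unit ball, both right hand sides are $O(e^{-2\nu s})$, by \eqref{PiV} and \eqref{NL}. On the range of $\Pi$, $\cM$ is diagonal with nonpositive eigenvalues, and we integrate \eqref{sys2} from $s=+\infty$. Then $\mathcal T_g$ has size and Lipschitz constant $o(1)$ on the unit ball. We take for $E_0$ the range of $\Pi$.

\step2{The case $k_0\ge1$: choice of norm} Let $a_-=\Pi_-q$, $a_l=\Pi_lq$ and $a=\sum_la_l$. For the finitely many relevant $l$ we choose exponents such that
$$-\tfrac12<\gamma_0<0,\qquad0<\gamma_l\le\e\ \ (l>0),\qquad2\gamma_{l'}<\gamma_l\ \ (l'<l),$$
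and such that $\gamma_l-1$ is not the real part of an eigenvalue of $\cK_l$. We work on the unit ball of the norm
$$\sup_{s\ge s_0}\Big[s^{7/4}\big(\|h\|+\|a_-\|\big)+\sum_ls^{1-\gamma_l}\|a_l\|\Big].$$
There $\|q\|\lesssim s^{-1+\e}$, so the right hand sides of \eqref{sys1} and \eqref{sys2} are $O(s^{-2+2\e})=o(s^{-7/4})$. On the range of $\Pi_-$ the eigenvalues of $\cM$ are negative, and we integrate from $+\infty$. The new $h$ and $a_-$ are then $o(s^{-7/4})$.

\step3{The neutral modes} We write the $\Pi_l$ component of \eqref{sys2} as
\begin{equation}\label{fuchs}
a_l'-s^{-1}\cK_la_l=R_l,\qquad R_l=\Pi_l(F+\cV q)-s^{-1}\cK_la_l.
\end{equation}
By \eqref{PiV}, \eqref{NL} and Lemma \ref{triang}(i),
$$R_l=s^{-2}\Pi_lF_0+s^{-1}\sum_{l'<l}\Pi_l\cK a_{l'}+\sum_{l'+l''\le l}\Pi_l\cN_2(a_{l'},a_{l''})+O(s^{-11/4+\e}).$$
The remainder collects the terms involving $h$ or $a_-$, the cubic term, and the exponentially small terms. It is $o(s^{-5/2})$.

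For $l=0$ the first term vanishes by Lemma \ref{triang}(ii), the first sum is empty, and the second sum is $O(s^{-2+2\gamma_0})$. For $l>0$ the first term is $O(s^{-2})$. The terms with $l',l''<l$ are $o(s^{-2+\gamma_l})$ by the choice of the exponents. The only other term is $2\Pi_l\cN_2(a_0,a_l)=O(s^{-2+\gamma_0+\gamma_l})$. In all cases,
$$R_l=o(s^{-2+\gamma_l}).$$
In the variable $\log s$, \eqref{fuchs} has constant coefficients. Let $E_l^+$ be the spectral subspace of $\cK_l$ for the eigenvalues of real part larger than $\gamma_l-1$. We integrate from $+\infty$ on $E_l^+$, and from $s_0$ with zero data on the complementary spectral subspace. The new $a_l$ is $o(s^{-1+\gamma_l})$, and $a_l(s_0)\in E_l^+$. We take $E_0={\rm Ran}\,\Pi_-\oplus\bigoplus_lE_l^+$. By Lemma \ref{triang}(iii) and $\gamma_1>0$, we have $\dim E_0\le N$.

\step4{Contraction} Apart from $\cN_3$, which is controlled by \eqref{NL}, all terms above are polynomials of degree at most two in $q$. The same bounds therefore hold for differences. So $\mathcal T_g$ maps the unit ball into itself, with Lipschitz constant $o(1)$ in $q$ and $O(1)$ in $g$. Its fixed point gives $v[g]$.
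\end{proof}

\subsection{Global bounds for the outer part}
Let $C_1=\alpha+p(\|\Phi\|_{L^\infty}+2)^{p-1}$. Fix $\Gamma\ge J/2+3$ so large that, with $\Gamma'=\Gamma+2C_1+3$,
$$K_i:=\frac{2\Gamma}{1-2\omega_i}>2\Gamma'\qquad\text{for all }i>k_0.$$
Define
$$\Psi(Y)=1+\sum_{i\le n}\cosh y_i+\sum_{i\le k_0}\cosh z_i+\sum_{i>k_0}|z_i|^{K_i},\qquad B(s,Y)=e^{-\Gamma s}\Psi(Y).$$
The exponents are such that $e^{-\Gamma s}|z_i|^{K_i}=|Z_i|^{K_i}$. Hence, for every $R$ and all large $s$,
\begin{equation}\label{Bprop}
B\le C_R\ \text{ on }\{\dd\le R\},\qquad B\ge1\ \text{ on }\{|y|+|Z|\ge s^2\}.
\end{equation}
Since $(A_Y-\Gamma')\Psi\to+\infty$ as $|Y|\to\infty$, there is a radial $0\le\zeta\in C_c^\infty$ with $(A_Y+\zeta)\Psi\ge\Gamma'\Psi$. We set
$$\cD r=\zeta\,(\varphi*r),$$
where $\varphi$ is a radial mollifier in $Y$, supported in a ball of small radius $\epsilon_1$. Since $\pa_{Z_i}=b_i^{-1/2}\pa_{z_i}$ and $b_i\ge e^{-s}$,
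\begin{equation}\label{Dest}
\|\cD r(s)\|\lesssim e^{Js/2}\|r/\Psi\|_{L^\infty}\le e^{-3s}\|r/B\|_{L^\infty}.
\end{equation}

\begin{lemma}[Damping]\label{damping}
Fix $\epsilon_1$ small enough. Let $\varkappa(s)>0$ satisfy $\varkappa'\ge-\varkappa$, and let $r$ be bounded on bounded time intervals. If
$$|(\pa_s+A_Y+\cD)r|\le C_1|r|+\varkappa B,\qquad|r(s_0)|\le\varkappa(s_0)B(s_0),$$
then $|r|\lesssim\varkappa B$ for all $s\ge s_0$.
\end{lemma}

\begin{proof}
We use the norm $\|r/\Psi\|_{L^\infty}$. By comparison, the semigroup $S(\tau)$ of $-A_Y-\zeta$ has norm at most $e^{-\Gamma'\tau}$. We have $|(\zeta-\cD)r|\le\epsilon_1\zeta\sup|\nabla r|$, the supremum being over a fixed ball. Interior gradient estimates therefore bound the norm of $(\zeta-\cD)S(\tau)$ by $C\epsilon_1(1+\tau^{-1/2})e^{-\Gamma'\tau}$, with $C$ independent of $\epsilon_1$. The semigroup $\tilde S$ of $-A_Y-\cD$ satisfies
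$$\tilde S(\tau)=S(\tau)+\int_0^\tau\tilde S(\tau-\sigma)(\zeta-\cD)S(\sigma)\,d\sigma,$$
so its norm is at most $2e^{-(\Gamma'-1)\tau}$ if $\epsilon_1$ is small. Since $\Gamma'-1-2C_1=\Gamma+2$, Duhamel's formula and Gronwall's lemma give
$$\|r(s)/\Psi\|_{L^\infty}\le2e^{-(\Gamma+2)(s-s_0)}\varkappa(s_0)e^{-\Gamma s_0}+2\int_{s_0}^se^{-(\Gamma+2)(s-\sigma)}\varkappa(\sigma)e^{-\Gamma\sigma}d\sigma\lesssim\varkappa(s)e^{-\Gamma s}.\qedhere$$
\end{proof}

Let $v=v[g]$ be given by Proposition \ref{propinner}, and let $\Omega_s=\{\dd^\delta\le\eta(s)^{-1/2}\}$. For large $s$,
\begin{equation}\label{Omega}
\begin{cases}|v|\le G/2&\text{on }\{\dd^\delta\le2\eta^{-1/2}\},\\ G\gtrsim e^{-s}&\text{on }\Omega_s,\\ G\lesssim\eta\ \text{ and }\ B\ge1&\text{outside }\Omega_s.\end{cases}
\end{equation}
Indeed $|v|/G\lesssim\eta\,\dd^\delta$, and the bounds on $G\asymp\dd^{-\alpha}$ follow from \eqref{constants}. Outside $\Omega_s$ we have $s^{7/(16\delta)}\le\dd\lesssim(1+|y|+|Z|)^{1/\omega_*}$. Since $\delta\le\omega_*/5$, this forces $|y|+|Z|\ge s^2$, and \eqref{Bprop} applies.

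Let $\chi_0$ be a smooth cut off function of $\dd$, with values in $[0,1]$, equal to $1$ on $\Omega_{s_0}$ and supported in $\{\dd^\delta\le2\eta(s_0)^{-1/2}\}$. We solve \eqref{outer} with data
\begin{equation}\label{rdata}
r(s_0)=\phi-(1-\chi_0)(G+v(s_0)),\qquad\|\phi\|_{L^\infty}\le\eta(s_0)e^{-\Gamma s_0}.
\end{equation}

\begin{proposition}\label{propouter}
For large $s_0$, the solution $r=r[g,\phi]$ of \eqref{outer}, \eqref{rdata} is global, and $|r|\lesssim\eta\min(1,B)$. Moreover
$$|r[g,\phi]-r[\tilde g,\tilde\phi]|\lesssim\big(\|g-\tilde g\|_*+e^{\Gamma s_0}\|\phi-\tilde\phi\|_{L^\infty}\big)e^sB.$$
\end{proposition}

\begin{proof}
Fix $\epsilon_2\in(0,1]$ with $p(3\epsilon_2)^{p-1}\le\alpha/2$, and let $\bar r=\max(-\epsilon_2,\min(r,\epsilon_2))$. We replace the right hand side of \eqref{outer} by $\cH(r,v)=f(G+v+\bar r)-\tilde f(v)$. This function is globally Lipschitz in $r$, with constant $C_1-\alpha$, so the modified problem has a global solution.

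\step1{Size} By \eqref{Omega}, $\cH(0,v)$ vanishes on $\Omega_s$, and it is $O(\eta)$ outside. Thus $\cH(0,v)$ and $r(s_0)$ are $O(\eta\min(1,B))$. Lemma \ref{damping} gives $|r|\lesssim\eta B$, and then $|\cD r|\lesssim\eta$ by \eqref{Dest}.

Fix $R$ such that $G\le\epsilon_2$ on $\{\dd\ge R\}$. On $\{\dd\le R\}$, \eqref{Bprop} gives $|r|\lesssim\eta$. On $\{\dd\ge R\}$ we have
$$|(\pa_s+A_Y+\alpha)r|\le\tfrac\alpha2|r|+C\eta,$$
and $\eta'\ge-\frac\alpha4\eta$. Comparison with a multiple of $\eta(s)$ gives $|r|\lesssim\eta$ there too. In particular $\bar r=r$ for large $s_0$, so $r$ solves \eqref{outer}.

\step2{Differences} Let $\tilde v=v[\tilde g]$ and $m=\sup_s\|v-\tilde v\|\lesssim\|g-\tilde g\|_*$. We claim that
$$|\cH(r,v)-\cH(r,\tilde v)|\lesssim m\,e^sB.$$
Outside $\Omega_s$ this follows from \eqref{NL} and $B\ge1$. On $\Omega_s$ we have $\cH(r,v)=f(\xi+r)-f(\xi)$, where $\xi=G+v\ge G/2\gtrsim e^{-s}$. For bounded $\xi>0$ and bounded $r$,
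$$|f'(\xi+r)-f'(\xi)|\lesssim|r|/\xi,$$
as one sees by separating the cases $|r|\le\xi/2$ and $|r|>\xi/2$. The claim follows from $|r|\lesssim B$. The initial data differ by $O\big((m+e^{\Gamma s_0}\|\phi-\tilde\phi\|_{L^\infty})B\big)$. We conclude by applying Lemma \ref{damping} to the difference, with $\varkappa$ a multiple of $e^s$.
\end{proof}

\subsection{Conclusion}
We need a quantitative form of the threshold lemma of Giga and Kohn \cite{GK}.

\begin{lemma}\label{threshold}
There are $\epsilon_3,C>0$ such that any solution of \eqref{nlh} with $|u|\le\epsilon_3|t|^{-\alpha}$ on $[-1,0)\times\{|x|\le1\}$ satisfies $|u|\le C$ on $[-1,0)\times\{|x|\le\frac12\}$.
\end{lemma}

\begin{proof}
Let $h=|t|+\epsilon(1-|x|^2)^2$, so that $|\Delta h|+|\nabla h|^2/h\lesssim\epsilon$ for $|x|\le1$. For small $\epsilon$, the function $(\alpha/2)^\alpha h^{-\alpha}$ is a supersolution of \eqref{nlh}. It dominates $|u|$ on the parabolic boundary if $\epsilon_3$ is small.
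\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\step1{Construction} By Proposition \ref{propouter} and \eqref{Dest}, the map $g\mapsto\cD r[g,\phi]$ has size and Lipschitz constant $O(e^{-s_0})$ on $\{\|g\|_*\le1\}$. It therefore has a fixed point $g_\phi$, which is Lipschitz in $\phi$. Let $v_\phi=v[g_\phi]$. Then $W=G+v_\phi+r[g_\phi,\phi]$ solves the renormalized equation, and
$$\|W(s)-G\|_{L^\infty}\lesssim\eta(s),\qquad W(s_0)=\chi_0(G+v_0(s_0))+\phi+\chi_0(v_\phi(s_0)-v_0(s_0)).$$
The first term of $W(s_0)$ is smooth and compactly supported, and it is nonnegative by \eqref{Omega}. The last term is a Lipschitz function of $\phi$ with values in $\chi_0E_0\subset C_c^\infty$. Undoing the scaling at $T=e^{-s_0}$ defines $u_*$, $E$ and $\mathsf a$, and proves (i).

\step2{Blow up set} On $|x|\ge R>0$ we have $\vartheta+|x'|^2\gtrsim_R|\log(T-t)|^{-1}$. By \eqref{mainest} and Lemma \ref{decay}, $(T-t)^\alpha u\to0$ uniformly there. Lemma \ref{threshold}, rescaled, shows that $u$ is bounded on $|x|\ge2R$. By parabolic regularity, $u(T,x)$ exists for $x\neq0$.

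\step3{Final profile} We use a rescaling argument as in \cite{Z}. Let $0\ne x_j\to0$. Choose $s_j\to\infty$ such that the coordinates $(y_j,Z_j)$ of $x_j$ at time $s_j$ satisfy $\dd=2$. Passing to a subsequence, we may assume that $(y_j,Z_j)\to(y_\infty,Z_\infty)$. Let $\mu_j=e^{-s_j/2}$, and for $-1\le\sigma<0$, $|\xi|\le\frac14$, let
$$u_j(\sigma,\xi)=\mu_j^{2\alpha}u(T+\mu_j^2\sigma,x_j+\mu_j\xi).$$
By \eqref{mainest}, uniformly in $(\sigma,\xi)$,
$$u_j=\cU\Big(|\sigma|+\frac{s_j\,Q(Z_j+o(1))}{s_j+|\log|\sigma||}+P(Z_j^\flat+o(1)),\ y_j+\xi'\Big)+o(1)|\sigma|^{-\alpha}.$$
Since $Q+P+|y|^2=1$ at $(y_j,Z_j)$, we get $|u_j|\le C(1+|\log|\sigma||)^\alpha+o(1)|\sigma|^{-\alpha}$. By Lemma \ref{threshold}, the $u_j$ are uniformly bounded on a fixed backward parabolic neighborhood of $(0,0)$. Hence the functions $u_j(\cdot,0)$ are equicontinuous up to $\sigma=0$. For $\sigma<0$ they converge to $\cU(|\sigma|+\theta(Z_\infty)-1,y_\infty)$, so
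$$\mu_j^{2\alpha}u(T,x_j)\to\cU(\theta(Z_\infty)-1,y_\infty)>0.$$
Finally $|x_j^\sharp|^2=\mu_j^2s_j|Z_j^\sharp|^2$ and $P(x_j^\flat)=\mu_j^2P(Z_j^\flat)$. So the first argument of $\cU$ in \eqref{final}, divided by $\mu_j^2$, tends to $\theta(Z_\infty)-1$. This proves \eqref{final}.
\end{proof}

\section{The solvability condition}

\begin{proof}[Proof of Theorem \ref{thmH}{\rm(i)}]
Here scalar products are taken in $L^2_\rho(\R^{n+k})$, with the Gaussian measure in $z$ normalized. The letter $m$ denotes large exponents independent of $\e$. Let
$$\cL_Y=\cL+A_z,\qquad\mathsf h=|z^\sharp|^2-2k_0,\qquad v=W-\Phi-\frac1{cs}\mathsf h\Phi_1,$$
and note that $\cL_Y(\mathsf h\Phi_1)=0$. By \eqref{mainest} and Taylor expansion of $\cU$ at $\theta=1$,
\begin{equation}\label{vb}
|v|\lesssim s^{-1+\e}+s^{-2}\la Y\ra^m.
\end{equation}
Since $W$ is bounded and $\Phi\gtrsim\la y\ra^{-2\alpha}$,
\begin{equation}\label{veq}
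(\pa_s+\cL_Y)v=\frac{\mathsf h\Phi_1}{cs^2}+\tfrac12f''(\Phi)(W-\Phi)^2+O(s^{-3+3\e}\la Y\ra^m)=O(s^{-2+2\e}\la Y\ra^m).
\end{equation}

\step1{Improved inner bound} Let $v^0$ be the projection of $v$ on $\ker\cL_Y$. Since $v$ is bounded in $L^2_\rho$, \eqref{veq} and the spectral theorem give $\|v-v^0\|_\rho\lesssim s^{-2+2\e}$. Mehler's formula and the Cauchy--Schwarz inequality give, for $\tau\ge1$ and $|Y|\le e^{\tau/2}$,
$$|e^{-\tau\cL_Y}h|\le e^{C_0\tau}e^{-\tau A_Y}|h|\lesssim e^{C_0\tau}\|h\|_\rho.$$
Also $e^{-\tau A_Y}\la Y\ra^m\lesssim\la Y\ra^m$ for $\tau\ge0$. Take $\tau=6\e\log s$. Duhamel's formula on $[s,s+\tau]$ gives
$$|v(s+\tau,Y)-v^0(s,Y)|\lesssim s^{-2+C\e}\qquad\text{for }|Y|\le s^{3\e}.$$
If $\e$ is small, \eqref{vb} then shows that $|v^0(s,Y)|\lesssim s^{-1+\e}$ on this ball.

Now $v^0=\sum a_{j,\beta}(s)\psi_j(y)H_\beta(z)$, where the $H_\beta$ are Hermite polynomials and the sum is over $\lambda_j+|\beta|/2=0$. These finitely many $\psi_j$ are linearly independent on a fixed ball. So for each $j$, the polynomial $\sum_\beta a_{j,\beta}H_\beta$ is $O(s^{-1+\e})$ on $|z|\le\frac12s^{3\e}$. The $a_{j,\beta}$ are its top degree coefficients, whence $|a_{j,\beta}|\lesssim s^{-1+\e-3\e|\beta|}$. Therefore
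$$v=\psi(s,y)+O_{L^2_\rho}(s^{-1-2\e}),\qquad\psi(s)\in\ker\cL,\qquad\|\psi(s)\|_\rho\lesssim s^{-1+\e}.$$

\step2{The obstruction} Let $\chi\in\ker(\cL+1)$, and pair \eqref{veq} with $\mathsf h\chi\in\ker\cL_Y$. By step 1, we may replace $W-\Phi$ by $\frac1{cs}\mathsf h\Phi_1+\psi$ in the quadratic term, with an error $O(s^{-2-\e})$. The Gaussian means of $\mathsf h,\mathsf h^2,\mathsf h^3$ are $0,8k_0,64k_0$. So the term in $\psi^2$ drops out. By \eqref{magic} the cross term drops out as well, and $(f''(\Phi)\Phi_1^2,\chi)=(\Phi_2,\chi)$. Hence
$$\frac d{ds}(v,\mathsf h\chi)=\frac{8k_0}{c^2s^2}(c\Phi_1+4\Phi_2,\chi)+O(s^{-2-\e}).$$
Since $(v,\mathsf h\chi)=O(s^{-1-2\e})$, the coefficient of $s^{-2}$ vanishes. This is \eqref{H2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}{\rm(ii)}]
The radial elements of $\ker(\cL+1)$ are regular solutions of a second order ODE, so they are multiples of $\Phi_1$. The function $c\Phi_1+4\Phi_2$ is radial. Averaging over rotations, we see that it is orthogonal to $\ker(\cL+1)$ if and only if $c=c(\Phi)$. If $n\le4+4\alpha$, then $c(\Phi)>0$ by \eqref{cPhi}.
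\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}{\rm(iii)}]
Here $r=|y|=e^\tau$, and primes denote $\tau$-derivatives. Let $D=n-2-4\alpha$ and $\kappa=2\alpha(n-2-2\alpha)$. The condition $p_S<p<p_{JL}$ means that $D>0$ and $\varpi^2:=p\kappa-\frac{(n-2)^2}4>0$. The function $\phi=r^{2\alpha}\Phi$ solves
\begin{equation}\label{EF}
\phi''+(D-\tfrac{r^2}2)\phi'-\kappa\phi+\phi^p=0,
\end{equation}
and $\Lambda\Phi=r^{-2\alpha}\phi'$. Let $\xi$ be the positive multiple of $r^{D/2}e^{-r^2/8}\phi'$ for which $\xi^2+\xi'^2=1$ at $\tau=0$. Differentiating \eqref{EF} and rewriting \eqref{cPhi}, we get
\begin{equation}\label{xi}
\xi''+q\xi=0,\qquad q=p\phi^{p-1}-\tfrac{(n-2)^2}4+\tfrac{D-2}4r^2-\tfrac{r^4}{16},
\end{equation}
\begin{equation}\label{cxi}
c(\Phi)\int r^2\xi^2d\tau=\int\big(2-D+\tfrac{r^2}2\big)r^2\xi^2d\tau.
\end{equation}
Consider any sequence of radial profiles with $e^{-2\alpha\tau_j}:=\Phi^{(j)}(0)\to\infty$. It suffices to show that the right hand side of \eqref{cxi} has a positive limit along a subsequence.

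\step1{Convergence to the singular solution} The functions $e^{2\alpha\tau_j}\Phi^{(j)}(e^{\tau_j}\cdot)$ converge in $C^2_{loc}$ to the radial solution $U$ of $\Delta U+U^p=0$ with $U(0)=1$. For $p>p_S$, it is classical \cite{JL} that $U>0$, $r^{2\alpha}U\to\kappa^\alpha$ and $(r^{2\alpha}U)'\to0$ as $r\to\infty$. The energy $\frac12\phi'^2-\frac\kappa2\phi^2+\frac{\phi^{p+1}}{p+1}$ has a strict local minimum at $(\kappa^\alpha,0)$, and it is nonincreasing while $r^2\le2D$. So for every $\epsilon>0$ there is $L$ such that, for large $j$,
$$|\phi_j-\kappa^\alpha|+|\phi_j'|\le\epsilon\qquad\text{on }[\tau_j+L,\tfrac12\log2D].$$
By continuous dependence in \eqref{EF}, $\phi_j\to\kappa^\alpha$ locally uniformly on $\R$. Along a subsequence, $\xi_j$ thus converges in $C^1_{loc}$ to a nonzero solution $\xi$ of
$$\xi''+q_\infty\xi=0,\qquad q_\infty=\varpi^2+\tfrac{D-2}4r^2-\tfrac{r^4}{16}.$$

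\step2{Domination} The quantity $\frac12(\pa_r\Phi)^2-\frac\alpha2\Phi^2+\frac{\Phi^{p+1}}{p+1}$ is nondecreasing for $r^2\ge2(n-1)$ and tends to $0$. So $\Phi^{p-1}\le\frac{\alpha(p+1)}2$ there, and $q_j\le-9$ for $\tau$ larger than a fixed constant. Since $\xi_j\to0$ at $+\infty$, the maximum principle gives $|\xi_j|\lesssim e^{-3\tau}$ for $\tau\ge0$.

Next, fix $L$ so large that $|q_j-\varpi^2|\le\varpi$ on $[\tau_j+L,-L]$ for large $j$. Gronwall's lemma for $\xi_j'^2+\varpi^2\xi_j^2$ gives $\xi_j^2+\xi_j'^2\lesssim e^{-\tau}$ on $[\tau_j+L,0]$. On $(-\infty,L]$, the function $\xi_j(\tau_j+\cdot)$ is a multiple of a uniformly bounded function which converges in $C^1_{loc}$ to $r^{D/2+2\alpha}\Lambda U$. This limit is a nonzero solution of a linear second order ODE, so its Cauchy data at $L$ do not vanish. Hence
$$\sup_{\tau\le\tau_j+L}\xi_j^2\lesssim(\xi_j^2+\xi_j'^2)(\tau_j+L),$$
and $\xi_j^2\lesssim e^{-\tau}$ for all $\tau\le0$. We may therefore pass to the limit in \eqref{cxi} by dominated convergence.

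\step3{The limit} Let $\mathsf e=\xi'^2+q_\infty\xi^2$. Then
$$\mathsf e'=q_\infty'\xi^2=-\tfrac12\big(2-D+\tfrac{r^2}2\big)r^2\xi^2,$$
so the limit of the right hand side of \eqref{cxi} is $2\mathsf e(-\infty)-2\mathsf e(+\infty)$. At $+\infty$ we have $q_\infty\xi^2\to0$ and $\xi\to0$, so $\mathsf e(+\infty)=0$. Near $-\infty$ the function $q_\infty-\varpi^2$ is integrable, so Gronwall's lemma shows that $\xi'^2+\varpi^2\xi^2$ has a positive limit. Thus $\mathsf e(-\infty)>0$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{decay}}\label{app}
The case $n=0$ is trivial. For $n\ge1$ we use the identity
$$(A_y+\alpha)|y|^{-a}=\big(\alpha-\tfrac a2+O(|y|^{-2})\big)|y|^{-a}.$$

\step1{Proof of (i)} We have $(A_y+\alpha-\Phi^{p-1})\Phi=0$, with $\Phi\to0$ at infinity. The maximum principle outside a large ball first gives $\Phi\lesssim|y|^{-a}$ for every $a<2\alpha$. In particular $\Phi^{p-1}\lesssim|y|^{-3/2}$. For large $|y|$, the function $|y|^{-2\alpha}-|y|^{-2\alpha-1}$ is then a supersolution of the same equation, and $|y|^{-2\alpha}+|y|^{-2\alpha-1}$ is a subsolution. Thus $\Phi\asymp\la y\ra^{-2\alpha}$, which is the first bound. Consequently $\cU(-t,y)$ is a solution of \eqref{nlh} lying between two positive constants near $\{\theta+|y|^2=1,\ \theta>0\}$. Interior parabolic estimates bound all its derivatives there, up to $\theta=0$. The general bounds follow by scaling.

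\step2{Proof of (ii)} By (i), $|\pa^\beta f'(\Phi)|\lesssim\la y\ra^{-2-|\beta|}$. Elliptic regularity for $A_y$ shows that $\psi$ is smooth and that all its derivatives are in $H^1_\rho$. We argue by induction on $|\beta|$. Let $a=2\alpha+|\beta|-\delta'$ with $\delta'>0$. Differentiating the equation gives
$$\big(\cL+\mu+\tfrac{|\beta|}2\big)\pa^\beta\psi=O(\la y\ra^{-a}).$$
Outside a large ball, this operator has a positive zero order coefficient, and it maps $|y|^{-a}$ to a function larger than $\frac{\delta'}4|y|^{-a}$. The weak maximum principle in $H^1_\rho$ gives $|\pa^\beta\psi|\lesssim\la y\ra^{-a}$.\qed

\end{document}
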